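# A short proof of the Emerton–Pan classicality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove that an absolutely irreducible two-dimensional Galois representation which occurs in the completed cohomology of modular curves, and is de Rham with distinct Hodge–Tate weights, comes from a classical eigenform. An index computation modulo $p$ gives a highest weight vector for a Borel subalgebra that is not defined over $\mathbb Q_p$. Its cohomology class is represented by a function with a simple pole along one supersingular fibre of the Hodge–Tate period map. Near that fibre, the de Rham condition becomes a short calculation with the Casimir operator.

## 1. Introduction

Let $p$ be any prime and $K^p\subset \mathrm{GL}_2(\mathbb A_f^p)$ any compact open subgroup. Write $\tilde H^i(K^p,E)$ for the completed cohomology of modular curves with coefficients in a finite extension $E$ of $\mathbb Q_p$. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $-1$.

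**Theorem** ([P2, Theorem 1.1.2]). *Let $\rho:G_{\mathbb Q}\to \mathrm{GL}_2(E)$ be continuous and absolutely irreducible. Suppose that*

1. *$\mathrm{Hom}_{G_{\mathbb Q}}(\rho,\tilde H^1(K^p,E))\neq0$;*
2. *$\rho|_{G_{\mathbb Q_p}}$ is de Rham with Hodge–Tate weights $0,k$, where $k>0$.*

*Then $\rho$ arises from a cuspidal eigenform of weight $k+1$.*

### Previous proofs

Emerton [E2] proved this in generic cases. He used local–global compatibility for the $p$-adic Langlands correspondence and Colmez's theorem on locally algebraic vectors [C], later reproved by Dospinescu [D].

Pan's geometric proof [P2], surveyed in [P3], starts from the Hodge–Tate theory of [P1] and has two long parts.

* It constructs a Fontaine operator on locally analytic completed cohomology and identifies it with a composite $\bar d^k\circ d^k$ of differential operators.
* It computes the kernel of this operator. This uses the rigid cohomology of Igusa curves and a comparison of the locally analytic structures of the Lubin–Tate and Drinfeld towers.

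Jiang has given two further proofs of the first part and extended the theorem to Hilbert modular forms. One proof uses a uniqueness property of differential operators [J2], and the other uses Vinberg semigroups and analytic stacks [J3]. These works retain the second part, the analysis of de Rham complexes over the whole flag variety.

Jiang [J1] also treats overconvergent eigenforms, by identifying the Fontaine operator with the theta operator. However, the known passage from completed cohomology to overconvergent eigenforms uses the $p$-adic Langlands correspondence [P1, §6.4].

### What is new

We prove the theorem in full, in four steps.

1. An admissible Banach representation with an infinitesimal character has a highest weight vector for some *irrational* Borel subalgebra (§4).
2. Unless this vector is locally algebraic, its class has a simple pole along the corresponding supersingular fibre. Call its residue $v$ (§5).
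3. The de Rham condition forces the class defined by the $k$-th derivative of $v$ to vanish (§6).
4. Hence either this derivative is a nonzero classical modular form, or it is zero and $v$ is a quaternionic automorphic form (§7).

The first step is the main new point. It reduces the proof to a neighbourhood of one profinite set, where there are no cusps and the Gauss–Manin connection is trivial. We therefore do not construct the Fontaine operator or the operators $d,\bar d$. We also avoid logarithmic de Rham period sheaves, the cohomology of Igusa curves, analysis on the Drinfeld tower, and the $p$-adic Langlands correspondence.

No result of [P2] or [J1–J3] is used. From [P1] we need three theorems about Hodge–Tate structure, which Pan's proof also uses.

The other results of [P2] are not reproved here. These are the description of the locally analytic representations, and a finiteness statement which also follows from Lemma 2 and [DPS].

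Several techniques are borrowed.

* Reduction modulo $p$ to the nilpotent cone appears in [AW] and [DPS].
* Howe [H1] built highest weight classes from functions with a pole along an ordinary fibre.
* The Taylor projector of Lemma 4 is in the style of [BC].
* Trading the Galois action for the Casimir operator is an idea of [P2, §6.5], and periods serve as coordinates in [P2, §6.4] and [J3].
* The recursion (6) is modelled on the construction of conformally invariant powers of the Laplacian [GJMS].

## 2. Notation and quoted results

Let $C$ be the completion of $\overline{\mathbb Q}_p\supset E$, and let $\mathfrak g=\mathfrak{gl}_2(\mathbb Q_p)$. We may enlarge $E$ and shrink $K^p$, so we take $K^p$ to be principal of level $N\ge3$.

Put $\tilde H^i=\tilde H^i(K^p,\mathbb Q_p)$, and $H_R=\tilde H^1\widehat\otimes R$ for a Banach algebra $R$. Open and compactified curves give the same $\tilde H^i$, because the cusps become infinitely ramified. A superscript "la" denotes locally analytic vectors.

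**(A) Completed cohomology** [E1]. The representation $\tilde H^1$ of $\mathrm{GL}_2(\mathbb Q_p)$ is admissible. For a prime $q\nmid Np$, the Galois action is unramified at $q$, and geometric Frobenius satisfies the Eichler–Shimura relation
$$\mathrm{Fr}_q^2-T_q\mathrm{Fr}_q+qS_q=0.$$
On $\tilde H^0$ we have $T_q^2=(q+1)^2S_q$. For an algebraic representation $W$, [E1, Corollary 2.2.18] gives a Hecke-equivariant exact sequence
$$\varinjlim_{K}H^1(Y_{K^pK},W^\vee)\to \mathrm{Hom}_{\mathfrak g}(W,\tilde H^{1,\mathrm{la}})\to \mathrm{Ext}^2_{\mathfrak g}(W,\tilde H^{0,\mathrm{la}}).\tag{1}$$

**(B) The perfectoid modular curve** [S2]; see also [P1, §4]. Let $\mathcal X$ be the compactified curve over $C$ of infinite level at $p$. The rational Tate module of the universal elliptic curve is a constant two-dimensional representation $V$ of $\mathrm{GL}_2(\mathbb Q_p)$.

The Hodge–Tate map identifies $V$ with a space of $G_{\mathbb Q_p}$-invariant sections of $\omega$. These sections define the equivariant, quasi-compact period map $\pi:\mathcal X\to\mathbb P^1$. Preimages of small closed discs and circles are affinoid perfectoid. The Hecke operators act $\mathcal O_{\mathbb P^1}$-linearly on $\pi_*\mathcal O_{\mathcal X}$.

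The natural map
$$\tilde H^i(K^p,\mathbb Z_p)\widehat\otimes\mathcal O_C\to H^i(\mathcal X,\mathcal O^+)$$
is an almost isomorphism. In particular, $H_C=H^1(\mathcal X,\mathcal O)$. Sections of $\omega^n$ fixed by a compact open subgroup descend to finite level.

**(C) Locally analytic functions** [P1]. Let $z\in\mathfrak g$ be the central element acting as $1$ on $V$. Given a basis $\ell,m$ of $V\otimes E$, define an $\mathfrak{sl}_2$-triple by
$$e\ell=0,\quad em=\ell,\qquad f\ell=m,\quad fm=0,\qquad h\ell=\ell,\quad hm=-m.$$
The Casimir element $\Delta=(h+1)^2+4fe$ is independent of the basis. Together with $z$ it generates the centre of $\mathcal U(\mathfrak g)$.

Put $x=\ell/m$, a coordinate on $\mathbb P^1$, and let $x_0$ be its zero. Then $fx=1$, $hx=2x$ and $ex=-x^2$. Let $\mathcal A\subset\pi_*\mathcal O_{\mathcal X}$ be the sheaf of locally analytic sections.

* **(C1)** The operator $e+xh-x^2f$ kills $\mathcal A$ [P1, Theorem 4.2.7].

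Consequently the formulas
$$\kappa=2xf-h=h+2x^{-1}e\tag{2}$$
define an endomorphism of $\mathcal A$ on all of $\mathbb P^1$. Direct calculation shows that $\kappa$ commutes with $x$ and $\mathfrak g$, and that $\Delta=(\kappa+1)^2$.

* **(C2)** The natural map identifies $H^1(\mathbb P^1,\mathcal A)$ with $H_C^{\mathrm{la}}$ [P1, Theorem 4.4.6].
* **(C3)** The Sen operator on $H_C^{\mathrm{la}}$ is $(\kappa-z)/2$ [P1, Theorem 5.1.11].

In the notation of [P1], $\kappa=\theta_{\mathfrak h}(\mathrm{diag}(-1,1))$ and $z$ is minus the identity matrix. We use (C3) in the following form. If an open subgroup of $G_{\mathbb Q_p}$ acts on $c\in H_C^{\mathrm{la}}$ through $\varepsilon^{-i}$, then
$$\kappa c=(z-2i)c,\qquad \Delta c=(z+1-2i)^2c.\tag{3}$$

**(D) Periods** [S1, §§7–8]; see also [P1, §4.1]. Let $\mathcal H$ be the relative $H^1_{\mathrm{dR}}$ on the open modular curve of level $N$, so that $\mathcal H/\mathrm{Fil}^1=\omega^{-1}$. Write $\bar\eta$ for the image in $\omega^{-1}$ of a section $\eta$.

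Suppose $\eta$ is horizontal on an open set, with both defined over a finite extension $L/E$. Then each $\tau\in V\otimes E$ has a period $\int_\tau\eta$, a section of $\mathbb B_{\mathrm{dR}}^+$ on the preimage of that open set in $\mathcal X$. The pairing has these properties.

* It is bilinear, $G_L$-invariant, $\mathrm{GL}_2(\mathbb Z_p)$-equivariant in $\tau$, and functorial for isogenies.
* Modulo Fontaine's element $t$, it equals $\tau\bar\eta$.
* For a basis of $V\otimes E$ and a horizontal basis of $\mathcal H$, the determinant of the period matrix is $t$ times a unit.

On the residue disc of an elliptic curve $A_0/\overline{\mathbb F}_p$, the connection is trivial. Its horizontal sections are given by $H^1_{\mathrm{cris}}(A_0)$, functorially for isogenies [BO]. They have a basis defined over a finite extension of $\mathbb Q_p$.

**(E) Supersingular fibres** [CS, §4], [H2]. Let $A_*$ be a supersingular elliptic curve over $\overline{\mathbb F}_p$, and put $D=\mathrm{End}(A_*)\otimes\mathbb Q$. If $x_0\notin\mathbb P^1(\mathbb Q_p)$, then $Z=\pi^{-1}(x_0)$ is a profinite set of $C$-points with supersingular reduction. There is a Hecke-equivariant identification
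$$Z\cong D^\times\backslash(D\otimes\mathbb A_f)^\times/K^p.$$
A lift of a point of $Z$ to $(D\otimes\mathbb A_f)^\times/K^p$ amounts to a quasi-isogeny from its reduction to $A_*$.

## 3. Hecke eigenvalues and the infinitesimal character

Put $\Pi=\mathrm{Hom}_{G_{\mathbb Q}}(\rho,H_E)$. This is a nonzero closed subrepresentation of $H_E^2$, so it is admissible. Every nonzero element of $\Pi$ is an injective map.

Let $\Sigma$ be the set of primes $q\nmid Np$ for which $\rho(\mathrm{Fr}_q)$ is not scalar. The closed subgroup on which $\rho$ is scalar is not open, since the Hodge–Tate weights are distinct. By Chebotarev, Frobenius elements at primes of $\Sigma$ are therefore dense in the Galois group unramified outside $Np\infty$.

Put $\mathbb T=E[T_q,S_q:q\in\Sigma]$ and define $\lambda:\mathbb T\to E$ by
$$\lambda(T_q)=\operatorname{tr}\rho(\mathrm{Fr}_q),\qquad q\lambda(S_q)=\det\rho(\mathrm{Fr}_q).$$

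**Lemma 1.** *The algebra $\mathbb T$ acts on $\Pi$ through $\lambda$. For some $q\in\Sigma$, a scalar multiple $T_0$ of $T_q^2-(q+1)^2S_q$ satisfies $\lambda(T_0)=1$.*

*Proof.* For $j\in\Pi$, the Eichler–Shimura and Cayley–Hamilton relations give
$$\big((T_q-\lambda(T_q))j\big)\circ\rho(\mathrm{Fr}_q)=q(S_q-\lambda(S_q))j.$$
If $(T_q-\lambda(T_q))j$ were nonzero, hence injective, then $\rho(\mathrm{Fr}_q)$ would commute with $\rho$ and be scalar. So both sides vanish.

If $T_0$ did not exist, the semisimple representation $\rho\otimes\rho^\vee$ would have trace $q+2+q^{-1}$ at every $q\in\Sigma$. It would then contain the trivial representation twice, contrary to Schur's lemma. ∎

By (A) and (B), $T_0$ kills $H^0(\mathbb P^1,\mathcal A)$.

Call $\lambda$ *classical* if it is the eigensystem of a modular form of weight $k+1$, up to twisting by a Dirichlet character and an integral power of $\varepsilon$. This notion does not depend on the normalization of Hecke operators.

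**It suffices to prove that $\lambda$ is classical.** Indeed, $\rho$ is then such a twist of the representation attached to an eigenform of weight $k+1$. The form is cuspidal because $\rho$ is irreducible. The power of $\varepsilon$ is trivial because both representations have weights $0,k$. The Dirichlet character can be absorbed into the form.

For $i=0,k$, choose a nonzero $d_i\in\rho\otimes_EC$ on which $G_E$ acts through $\varepsilon^{-i}$.

**Lemma 2.** *On $\Pi^{\mathrm{la}}$ we have $z=k-1$ and $\Delta=k^2$.*

*Proof.* The maps $j\mapsto j(d_i)$ are $\mathfrak g$-equivariant injections $\Pi^{\mathrm{la}}\to H_C^{\mathrm{la}}$. By (3), $\Delta=(z+1)^2=(z+1-2k)^2$ on $\Pi^{\mathrm{la}}$. Subtracting gives $4k(z+1-k)=0$. ∎

## 4. A highest weight vector

**Proposition 3.** *Let $\Pi\ne0$ be an admissible Banach representation of $\mathrm{GL}_2(\mathbb Z_p)$ over $E$. Suppose the centre of $\mathcal U(\mathfrak g)$ acts on $\Pi^{\mathrm{la}}$ by scalars. After a finite extension of $E$, some nonzero vector of $\Pi^{\mathrm{la}}$ is killed by a nilpotent $e\in\mathfrak g\otimes E$ that is not proportional to an element of $\mathfrak g$.*

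*Proof.* **A finitely generated module.** Choose $0\ne j_0\in\Pi^{\mathrm{la}}$, which exists by [ST, Theorem 7.1]. For large $n$, put $\mathfrak L=p^nM_2(\mathbb Z_p)$ and $K=\exp(p^2\mathfrak L)$. Then $\mathcal U(\mathfrak L)j_0$ is bounded, and $K$ acts on $j_0$ by the exponential series.

Let $R$ be the $p$-adic completion of $\mathcal U(\mathfrak L)\otimes\mathcal O_E$. The exponential series gives a continuous homomorphism $\iota:K\to R^\times$.

By admissibility, $\Pi$ is a closed subrepresentation of a space of continuous functions $\mathcal C(K,E)^r$, with $K$ acting by right translation. A bounded linear form $\phi$ on $R^r$ gives an $r$-tuple $\phi\circ\iota$ of analytic functions on $K$. Their derivatives at $1$ determine $\phi$. The action of $\mathfrak L$ on these functions is the transpose of right multiplication on $R^r$.

Let $\Pi_n$ be the space of those $\phi$ with $\phi\circ\iota\in\Pi$. It is a $\mathfrak g$-stable subspace of $\Pi^{\mathrm{la}}$ containing $j_0$.

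By Hahn–Banach, $\Pi$ is the common kernel of a set of measures. Integrating $\iota$ against these measures shows that $\Pi_n$ is the annihilator of a subset of $R^r$. Thus $\Pi_n$ is the space of *all* bounded linear forms on
$$M=R^r/\Pi_n^\perp.$$
This is a nonzero finitely generated right $R$-module. It is $p$-adically complete and $p$-torsion free.

If $M$ has finite rank over $\mathcal O_E$, then $\Pi_n$ is a finite-dimensional representation of $\mathfrak{sl}_2$, and every nilpotent $e$ has a kernel. So assume the rank is infinite.

**An index modulo $p$.** Since $[\mathfrak L,\mathfrak L]\subset p\mathfrak L$, the ring $R\otimes_{\mathcal O_E}\overline{\mathbb F}_p$ is a polynomial ring. The trace pairing identifies it with the coordinate ring of $M_2$.

Write $e_{ij}$ for the elementary matrices. The central elements
$$p^n(e_{11}+e_{22}),\qquad p^{2n}\big((e_{11}+1)e_{22}-e_{21}e_{12}\big)$$
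of $R$ reduce to the trace and the determinant. For large $n$ they act on $M$ by scalars divisible by $p$. Hence $\bar M=M\otimes_{\mathcal O_E}\overline{\mathbb F}_p$ is supported on the nilpotent cone $\mathcal N$, which is the cone over a conic.

Choose a finite filtration of $\bar M$ with quotients $\mathcal O(S_i)$, where the $S_i\subset\mathcal N$ are irreducible closed subvarieties. At least one $S_i$ has positive dimension.

The linear function defined by a nonzero nilpotent matrix $\bar e$ vanishes on $\mathcal N$ exactly along the line through $\bar e$. A positive-dimensional $S_i$ lies in at most one of these lines and meets all but finitely many of them. Indeed, either $S_i$ is itself such a line and contains the origin, or $S_i\smallsetminus\{0\}$ dominates the conic.

After enlarging $E$, we can therefore choose
$$e=\begin{pmatrix}\alpha&1\\-\alpha^2&-\alpha\end{pmatrix},\qquad \alpha\in\mathcal O_E,\quad\bar\alpha\notin\mathbb F_p,$$
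so that the reduction $\bar e$ of $p^ne\in R$ is injective but not surjective on each infinite-dimensional $\mathcal O(S_i)$. On the other $\mathcal O(S_i)$, its kernel and cokernel have equal finite dimension. The snake lemma gives
$$\nu:=\dim\ker(\bar e\mid\bar M)<\dim\operatorname{coker}(\bar e\mid\bar M)\le\infty.$$

**Lifting.** Choose an orthonormal basis $(\mu_i)_{i\geq1}$ of $M$ whose first $\nu$ members reduce to a basis of $\ker\bar e$. The vectors $\mu_i\cdot p^ne$ for $i>\nu$ have linearly independent reductions. Completing them to an orthonormal basis requires more than $\nu$ further vectors.

The bounded forms killing these vectors thus form a space of dimension greater than $\nu$. Some nonzero form in this space also kills $\mu_i\cdot p^ne$ for $i\le\nu$. It is an element of $\Pi_n$ killed by $e$. ∎

Apply this to our $\Pi$, and choose the basis $\ell,m$ in (C) to match $e$. Then $x_0\notin\mathbb P^1(\mathbb Q_p)$.

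On the kernel of $e$, Lemma 2 gives $(h+1)^2=k^2$. So there is a nonzero $j\in\Pi^{\mathrm{la}}$ killed by $e$, with $h$-weight $k-1$ or $-k-1$.

Suppose the weight is $k-1$ and $f^kj=0$. Then $j$ generates the $\mathfrak g$-module $\mathrm{Sym}^{k-1}V\otimes E$. Use (1) with $W=\mathrm{Sym}^{k-1}V$. Since $T_0$ kills the last term, $\lambda$ occurs in some $H^1(Y_{K^pK},W^\vee)\otimes E$. It is then classical by the Eichler–Shimura isomorphism.

If the weight is $k-1$ and $f^kj\ne0$, replace $j$ by $f^kj$, which is again killed by $e$.

We may thus assume that $j$ has weight $-k-1$. Put
$$c=j(d_0)\in H_C^{\mathrm{la}}.$$
This is a nonzero $G_E$-invariant $\lambda$-eigenvector. By Lemma 2 and (3),
$$ec=0,\qquad hc=-(k+1)c,\qquad \kappa c=zc=(k-1)c.\tag{4}$$

## 5. The class has a simple pole

Let $F$ be a section of $\mathcal A$ on a punctured neighbourhood $U\smallsetminus\{x_0\}$. Write $\delta(F)\in H^1(\mathbb P^1,\mathcal A)$ for its Čech class with respect to the cover $\{U,\mathbb P^1\smallsetminus\{x_0\}\}$. This class does not change when $U$ shrinks.

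**Lemma 4.** *The stalk at $x_0$ decomposes as $\mathcal A_{x_0}=\ker f\oplus x\mathcal A_{x_0}$.*

*Proof.* Let $u\in\mathcal A(U)$ be $K$-analytic, where $U$ is a small disc. The operator $f$ is bounded on the Banach algebra of $K$-analytic sections. So the norms of $f^iu/i!$ grow at most exponentially in $i$.

These bounds persist when $U$ and $K$ shrink, while the analytic norm of $x$ tends to zero. After shrinking, the series
$$\operatorname{pr}(u)=\sum_{i\ge0}\frac{(-x)^i}{i!}f^iu$$
therefore converges. Since $fx=1$, telescoping gives $f\operatorname{pr}(u)=0$ and $\operatorname{pr}(xu)=0$. Also $\operatorname{pr}(u)\equiv u \pmod x$, and $\operatorname{pr}$ is the identity on $\ker f$. ∎

Let $\mathcal S\subset\mathcal A_{x_0}$ be the space of germs $v$ such that $v/m^{k-1}$ is killed by $\mathfrak g$.

**Proposition 5.** *There is a nonzero $G_E$-invariant $\lambda$-eigenvector $v\in\mathcal S$ with $c=\delta(v/x)$.*

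*Proof.* By (C2), we may represent $c$ by a Čech cocycle $(c_{\alpha\beta})$ of $\mathcal A$. Since $ec=0$, we can write $ec_{\alpha\beta}=u_\alpha-u_\beta$. Choose a member $U_0$ of the cover containing $x_0$, and put
$$\operatorname{res}(c)=T_0u_0\in\mathcal A_{x_0}/x\mathcal A_{x_0}.$$

This is independent of all choices. Changing $U_0$ or the cocycle changes $u_0$ by an element of $e\mathcal A_{x_0}$, which lies in $x\mathcal A_{x_0}$ by (C1). Changing $(u_\alpha)$ adds a global section, which $T_0$ kills.

Thus $\operatorname{res}$ is a canonical linear map on the classes killed by $e$. In particular it commutes with $\kappa$, $z$, $\mathbb T$ and $G_E$.

Remove $x_0$ from every member of the cover except $U_0$. By (2),
$$(\kappa-h)c_{\alpha\beta}=2u_\alpha/x-2u_\beta/x.$$
For $\alpha\ne0$, the section $u_\alpha/x$ is regular on $U_\alpha$. Subtracting the corresponding coboundary gives $(\kappa-h)c=2\delta(u_0/x)$. By (4) and $T_0c=c$, we obtain $kc=\delta(T_0u_0/x)$.

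Let $v\in\ker f$ be the unique lift of $\operatorname{res}(c)/k$, given by Lemma 4. Then $c=\delta(v/x)$, so $v\ne0$. By uniqueness, $v$ is a $G_E$-invariant $\lambda$-eigenvector, and $\kappa v=zv=(k-1)v$.

Since $fv=0$, formula (2) gives $hv=(1-k)v$ and $ev=(k-1)xv$. The section $m^{k-1}$ satisfies the same equations for $e,h,f,z$. Hence $v\in\mathcal S$. ∎

## 6. The de Rham condition

Put $B=B_{\mathrm{dR}}^+/t^{k+1}$ and $\mathbb B=\mathbb B_{\mathrm{dR}}^+/t^{k+1}$. We work near $Z=\pi^{-1}(x_0)$. By quasi-compactness, every neighbourhood of $Z$ contains $\pi^{-1}(U)$ for a small disc $U$ around $x_0$. Throughout, $L$ is a sufficiently large finite extension of $E$.

### 6.1. Period coordinates

On each of the finitely many supersingular residue discs, choose a horizontal basis $\eta_1,\eta_2$ of $\mathcal H$ over $L$ such that $\bar\eta_1$ has no zero on $Z$. This is possible because the lines to be avoided form a compact subset of $\mathbb P^1(C)$, and such a set misses some algebraic point.

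By the Kodaira–Spencer isomorphism, $y=\bar\eta_2/\bar\eta_1$ is an étale coordinate near the image of $Z$ at every finite level.

Define sections of $\mathbb B$ near $Z$ by $a_i=\int_m\eta_i$ and $b_i=\int_\ell\eta_i$. The section $a=a_1$ is a unit, since its reduction is $\bar a=m\bar\eta_1$. Put
$$\tilde x=\frac{b_1}{a},\qquad \tilde y=\frac{a_2}{a},\qquad s=\frac{a_1b_2-a_2b_1}{a^2}.$$

By (D), these sections are locally analytic and $G_L$-invariant. The first two lift $x$ and $y$. The third is $t$ times a unit, whose reduction we call $\bar s$.

The Lie algebra acts on each pair $(b_i,a_i)$ as it does on $(\ell,m)$. The Leibniz rule gives:
$$\begin{array}{c|cccc}
 & a&\tilde x&\tilde y&s\\ \hline
e&\tilde xa&-\tilde x^2&s&-2\tilde xs\\
h&-a&2\tilde x&0&2s\\
f&0&1&0&0\\
z&a&0&0&0
\end{array}\tag{5}$$

Any $v\in\mathcal S$ can be written $v=\bar a^{k-1}g$, where $g$ is killed by $\mathfrak g$. So $g$ is fixed by an open subgroup and is an analytic function at finite level. Define
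$$\vartheta v=\bar a^{k-1}\bar s^{\,k}\,\frac{d^kg}{dy^k}\in\mathcal A_{x_0}.$$

This is the classical theta operator in our coordinates, and it does not depend on the horizontal basis. To see this, note that a change of basis replaces $(y,\bar a,\bar s)$ by $(\gamma y,\ J\bar a,\ \det(\gamma)J^{-2}\bar s)$. Here $\gamma$ is a constant matrix acting by a Möbius transformation with denominator $J$. Independence is then Bol's identity
$$\frac{d^k}{dy^k}\Big(J^{k-1}g_1(\gamma y)\Big)=\det(\gamma)^kJ^{-k-1}g_1^{(k)}(\gamma y).$$

Prime-to-$p$ isogenies preserve periods and carry horizontal bases to horizontal bases. Moreover, $d/dy$ commutes with traces along finite étale maps. Hence **$\vartheta$ commutes with $\mathbb T$**.

### 6.2. Lifting the cocycle

Return to the vector $v=\bar a^{k-1}g$ of Proposition 5. Work at a finite level where $g$ is defined. Cover the compact image of $Z$ by finitely many small disjoint closed discs $\mathcal D_\alpha$, each meeting that image. We may assume that they are defined over $L$, and that $y$ maps $\mathcal D_\alpha$ isomorphically onto a disc $|y-y_\alpha|\le|r_\alpha|$ with $y_\alpha,r_\alpha\in L$.

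On $\mathcal D_\alpha$, the function $g$ is a convergent power series in $(y-y_\alpha)/r_\alpha$. Its germ along $Z$ is $G_L$-invariant. By the identity theorem the series is invariant too, so its coefficients lie in $L$.

Choose $U=\{|x|\le r\}$ so small that $\pi^{-1}(U)$ lies over these discs. We may substitute $\tilde y$ for $y$ in each series and in its derivatives. Indeed, $(\tilde y-y_\alpha)/r_\alpha$ is the sum of a section from $\mathbb A_{\inf}$ and a nilpotent section, so it is power-bounded.

Its orbit map under a sufficiently small subgroup is likewise power-bounded in the algebra of analytic functions on that subgroup. We therefore obtain locally analytic, $G_L$-invariant sections $g^{(i)}(\tilde y)$ of $\mathbb B$, on which $\mathfrak g$ acts by the chain rule.

On $\mathcal X^\circ=\pi^{-1}\{|x|=r\}$, define
$$F_i=a^{k-1}s^i\,\tilde x^{-i-1}g^{(i)}(\tilde y)\qquad(i\ge0).$$
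Thus $F_0$ lifts $v/x$, and $F_k=t^kx^{-k-1}\vartheta v$.

The table (5) gives $zF_i=(k-1)F_i$ and
$$hF_i=-(k+1)F_i,\qquad eF_i=(k-i)\tilde xF_i+\tilde xF_{i+1},\qquad f(\tilde xF_i)=-iF_i.$$
Substituting into $\Delta=(h+1)^2+4fe$, we find
$$\big(\Delta-(k-2i)^2\big)F_i=-4(i+1)F_{i+1}.\tag{6}$$

**Lemma 6.** *The Čech boundary map lifts to a continuous $B$-linear map $\delta:\mathbb B(\mathcal X^\circ)\to H_B$. It commutes with $G_L$ and with an open subgroup of $\mathrm{GL}_2(\mathbb Q_p)$.*

*Proof.* Let $\xi$ generate the kernel of $A_{\inf}\to\mathcal O_C$. Consider the natural map on pro-étale cohomology
$$R\Gamma(\mathcal X,\mathbb Z_p)\widehat\otimes A_{\inf}/\xi^{k+1}\to R\Gamma(\mathcal X,\mathbb A_{\inf}/\xi^{k+1}).$$
On each graded piece of the $\xi$-adic filtration it is the almost isomorphism in (B). So the cohomology of its cone is killed by a power of $p$.

The groups $\tilde H^i(K^p,\mathbb Z_p)$ are torsion free. It follows that $H^1(\mathcal X,\mathbb B)=H_B$, and that $H^1(\mathcal X,\mathbb A_{\inf}/\xi^{k+1})$ has bounded image in $H_B$.

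Take the Mayer–Vietoris map for the cover by $|x|\le r$ and $|x|\ge r$. It sends sections of $\mathbb A_{\inf}/\xi^{k+1}$ into that bounded image, so it is continuous. Equivariance and compatibility with reduction modulo $t$ follow from naturality. ∎

### 6.3. The obstruction vanishes

**Proposition 7.** *We have $\delta(x^{-k-1}\vartheta v)=0$ in $H^1(\mathbb P^1,\mathcal A)$.*

*Proof.* Since $\rho$ is de Rham, $d_0$ lifts to a $G_E$-invariant vector $\tilde d_0\in\rho\otimes_EB$. This is the only point where we need more than the Hodge–Tate property.

Put $\tilde c=j(\tilde d_0)\in H_B^{\mathrm{la}}$. Both $\tilde c$ and $\delta(F_0)$ lift $c$. Both are locally analytic and $G_L$-invariant, with $z$-eigenvalue $k-1$.

The subspaces $t^iH_B$ are closed, and $t^iH_B/t^{i+1}H_B=H_C(i)$ for $0\le i\le k$. Let $u\in t^iH_B$ be locally analytic and $G_L$-invariant, with $zu=(k-1)u$. Its leading coefficient in $H_C$ transforms by $\varepsilon^{-i}$, so (3) gives
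$$\big(\Delta-(k-2i)^2\big)u\in t^{i+1}H_B.$$
Apply this successively for $i=1,\dots,k$. It shows that $\tilde c-\delta(F_0)$ is killed by
$$Q=\prod_{i=1}^{k}\big(\Delta-(k-2i)^2\big)=\prod_{i=0}^{k-1}\big(\Delta-(k-2i)^2\big).$$
The two products agree because the factors for $i=0$ and $i=k$ both equal $\Delta-k^2$.

By Lemma 2, the factor $\Delta-k^2$ kills $\tilde c$. Hence, by (6),
$$0=Q\,\delta(F_0)=(-4)^kk!\,\delta(F_k)=(-4)^kk!\;t^k\,\delta(x^{-k-1}\vartheta v).$$
Multiplication by $t^k$ embeds $H_C$ in $H_B$, and $H^1(\mathbb P^1,\mathcal A)$ embeds in $H_C$ by (C2). This proves the claim. ∎

## 7. End of the proof

### Case 1: $\vartheta v\neq0$

Put $\Phi=x^{-k-1}\vartheta v$. By (5) and the Hecke equivariance of $\vartheta$, the germ $\Phi$ is killed by
$$e,\qquad h+k+1,\qquad z-k+1,\qquad T-\lambda(T)\quad(T\in\mathbb T).\tag{7}$$

By Proposition 7, there is $u\in\mathcal A(\mathbb P^1\smallsetminus\{x_0\})$ such that $u-\Phi$ extends across $x_0$. Each operator in (7) therefore sends $u$ to a global section of $\mathcal A$.

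Replace $u$ by $T_0u$. This preserves the principal part $\Phi$, and now all the operators in (7) kill $u$.

Let $w:\mathcal X\to\mathbb Z_p^\times$ be the Weil pairing of the universal basis, expressed using a generator of $\mathbb Z_p(1)$. This is a unit killed by $\mathfrak{sl}_2$, with $zw=2w$. Isogenies scale it by their degree. Consider
$$\psi=w^{-k}\ell^{k+1}u.$$

The factor $\ell^{k+1}$ cancels the pole, so $\psi$ is a locally analytic section of $\omega^{k+1}$ on all of $\mathcal X$. Near $Z$ it is congruent to $w^{-k}m^{k+1}\vartheta v$ modulo $x$. Since $f\vartheta v=0$ by (5), Lemma 4 shows that $\psi\ne0$.

Away from $Z$, the section $\psi$ is killed by $e$, $h$ and $z$. It is also killed by $f$, because (C1) gives $fu=-(k+1)u/x$, while $f\ell=\ell/x$.

The fibre $Z$ has empty interior: every quasi-compact open subset of $\mathcal X$ is stable under an open subgroup, and no open subgroup fixes $x_0$. So $\mathfrak g$ kills $\psi$ everywhere.

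Thus $\psi$ descends to finite level and is a classical modular form of weight $k+1$. Its eigensystem is $\lambda$ up to a cyclotomic twist. So $\lambda$ is classical.

### Case 2: $\vartheta v=0$

Since $\bar a$ and $\bar s$ are units, $g$ is a polynomial in $y$ of degree less than $k$ on each $\mathcal D_\alpha$. Therefore
$$v/m^{k-1}=\bar\eta_1^{\,k-1}g$$
is locally a homogeneous polynomial of degree $k-1$ in $\bar\eta_1,\bar\eta_2$, with constant coefficients. In other words, it is the image in $\omega^{1-k}$ of a horizontal section of $\mathrm{Sym}^{k-1}\mathcal H$ near $Z$.

This horizontal section is unique because $y$ is nowhere locally constant. It is therefore a nonzero Hecke eigenvector, with eigensystem $\lambda$ up to a cyclotomic twist.

By (D) and (E), the section is the same thing as a locally constant $D^\times$-equivariant function
$$(D\otimes\mathbb A_f)^\times/K^p\longrightarrow \mathrm{Sym}^{k-1}\big(H^1_{\mathrm{cris}}(A_*)\otimes C\big).$$
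The target is an irreducible $k$-dimensional algebraic representation of $D^\times$. So this function is an automorphic form on the definite quaternion algebra $D$.

Its eigensystem cannot come from a one-dimensional automorphic representation. Such representations satisfy $T_q^2=(q+1)^2S_q$, a relation that is unchanged by twisting and is excluded by Lemma 1.

By the Jacquet–Langlands correspondence [JL], the eigensystem is that of a cusp form of weight $k+1$. So $\lambda$ is classical in this case too, and the theorem follows from §3. ∎
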